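\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\begin{document}

\title{Analyticity and stability of hypersurface singularities for the $\sigma_k$-Yamabe equation in the negative cone}
\author{Claude}
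\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study jumps in the gradient of conformally flat viscosity solutions to the $\sigma_k$-Yamabe equation in the negative cone. If at one point a solution departs from a nondegenerate corner at the rate $d^{3/2}$, then its singular set nearby is an analytic hypersurface, and on each side the solution is analytic in the square root of the distance $d$. Nondegeneracy is automatic for $k=2$. These singularities are stable. In particular, the solution to the $\sigma_2$-Loewner-Nirenberg problem on any domain close to an annulus is singular precisely on an analytic sphere. We also show, for every $k\geq2$, that the one-sided $C^{1,1/k}$ regularity expected by Duncan and Nguyen can fail for local solutions.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $n\geq3$ and $2\leq k\leq n$. A positive function $w$ on an open set $\Omega\subset\R^n$ determines the metric $w^{-2}|dx|^2$, whose Schouten endomorphism is
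\[
A_w=w\nabla^2w-\tfrac12|\nabla w|^2I.
\]
This paper concerns the singularities of continuous viscosity solutions to
\begin{equation}\label{eq}
\sigma_k(\lambda(-A_w))=1,\quad \lambda(-A_w)\in\Gamma_k^+\quad\text{in }\Omega,
\end{equation}
where $\sigma_k$ is the elementary symmetric polynomial of degree $k$ and $\Gamma_k^+=\{\sigma_1>0,\dots,\sigma_k>0\}$. Such solutions are locally Lipschitz \cite{LNW}. The \emph{singular set} of $w$ is the complement of the largest open set on which $w$ is smooth.

The main source of examples is the $\sigma_k$-Loewner-Nirenberg problem
\begin{equation}\label{LN}
w\text{ solves \eqref{eq} in }\Omega,\qquad w=0\text{ on }\partial\Omega,
\end{equation}
whose case $k=1$ goes back to Loewner \& Nirenberg \cite{LoN}. On a bounded smooth domain, \eqref{LN} has exactly one viscosity solution by Gonz\'alez, Li \& Nguyen \cite{GLN}. Li, Nguyen \& Xiong \cite{LNX} proved that it is smooth near $\partial\Omega$, and that it is not $C^1$ if $\partial\Omega$ is disconnected. The singular set is empty on convex domains by Wu \& Zhou \cite{WZ}, and has measure zero when $k>n/2$ by J.~Wu \cite{Wu}. On an annulus, ODE methods give a complete picture: Li \& Nguyen \cite{LN} showed that the gradient jumps across one sphere, and that $w$ is $C^{1,1/k}$, and no better, on each side. For related work, see e.g.\ \cite{CHY,DN25,DN26,GV}.

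Duncan \& Nguyen \cite{DN} began the study of such jumps without symmetry. They call a smooth hypersurface $\Sigma$ a \emph{hypersurface of singular points} if $w$ is $C^2$ off $\Sigma$ and $C^1$ up to $\Sigma$ from each side, the trace $w_0=w|_\Sigma$ is $C^2$, and $\nabla w$ jumps across $\Sigma$. Let $\nu$ be a unit normal to $\Sigma$. For $\alpha\in\R$, let
\[
T_\alpha=-w_0(\nabla_\Sigma^2w_0-\alpha\,\mathrm{I\!I}_\Sigma)+\tfrac12(|\nabla_\Sigma w_0|^2+\alpha^2)g_\Sigma .
\]
This is the tangential part of $-A_\chi$ for any $\chi$ with trace $w_0$ and normal derivative $\alpha$. It is shown in \cite{DN} that the one-sided normal derivatives $w_1^+<w_1^-$ satisfy $\lambda(T_{w_1^\pm})\in\partial\Gamma_{k-1}^+$. For $k=2$, a formal computation there singles out $d^{3/2}$ as the next term in the expansion of $w$, and the authors expect one-sided $C^{1,1/k}$ regularity to hold beyond annuli.

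This leaves three questions. Why should the singular set be a smooth hypersurface? Does this happen on domains without symmetry? Is the expected regularity true? We address them in turn. Below, $d$ is the signed distance to $\Sigma$, increasing in the direction $\nu$, and $\pi$ is the nearest point projection.

\begin{defn}\label{nd}
The data $(\Sigma,w_0)$ and two numbers $w_1^+<w_1^-$ form a \emph{nondegenerate jump} at $x_0\in\Sigma$ if, at $x_0$:
\begin{enumerate}[(i)]
\item $\lambda(T_\alpha)\in\partial\Gamma_{k-1}^+$ for $\alpha=w_1^\pm$, and $\lambda(T_\alpha)\notin\overline{\Gamma_{k-1}^+}$ for $w_1^+<\alpha<w_1^-$;
\item for $\alpha=w_1^\pm$, the Newton tensor $\frac{\partial\sigma_{k-1}}{\partial T}(T_\alpha)$ is positive definite and $\frac{d}{d\alpha}\sigma_{k-1}(T_\alpha)\neq0$.
\end{enumerate}
A solution $w$ has a \emph{fold} along $\Sigma$ if $\Sigma$ is real-analytic and, on each side up to $\Sigma$, $w$ is a real-analytic function of $(\pi,|d|^{1/2})$ with
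\begin{equation}\label{fold}
w=w_0(\pi)+w_1^\pm(\pi)\,d+w_*^\pm(\pi)\,|d|^{3/2}+O(d^2)\quad\text{for }\pm d\geq0,
\end{equation}
where $w_*^\pm<0$ and the jump is nondegenerate at each point. The points of $\Sigma$ are then called \emph{fold points}.
\end{defn}

At a fold, $w$ is exactly $C^{1,1/2}$ on each side and has a convergent expansion in powers of $|d|^{1/2}$. When $k=2$, $\sigma_1(T_\alpha)$ is a convex quadratic in $\alpha$, so any two distinct roots form a nondegenerate jump.

Our main result characterises folds by the growth of the solution at a single point.

\begin{thm}\label{A}
Let $w$ be a viscosity solution to \eqref{eq} near $x_0$. Let $\Sigma$ be a smooth hypersurface through $x_0$, let $w_0>0$ be smooth on $\Sigma$, and let $w_1^+<w_1^-$ be numbers. If $k\geq3$, assume that these form a nondegenerate jump at $x_0$. Suppose that for some $\Lambda>0$ and all $x$ near $x_0$ with $\pm d\geq0$,
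\begin{equation}\label{growth}
\Lambda^{-1}|d|^{3/2}-\Lambda|x-x_0|^3\leq w_0(\pi)+w_1^\pm d-w\leq\Lambda\big(|d|^{3/2}+|x-x_0|^3\big).
\end{equation}
Then $x_0$ is a fold point. In particular, the singular set of $w$ near $x_0$ is a real-analytic hypersurface.
\end{thm}

Conversely, \eqref{growth} holds at every fold point by \eqref{fold}. The theorem assumes nothing about the singular set and needs no smallness. The hypersurface $\Sigma$ in the hypothesis is only an approximation to the one in the conclusion.

We say that a bounded smooth domain is of \emph{fold type} if the singular set of the solution to \eqref{LN} is a non-empty compact hypersurface of fold points.

\begin{thm}\label{B}
If $\Omega_0$ is of fold type, then so is every smooth domain sufficiently $C^2$-close to $\Omega_0$, and the two singular hypersurfaces are diffeomorphic.
\end{thm}

\begin{thm}\label{C}
\begin{enumerate}[(i)]
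\item For $k=2$, every annulus is of fold type. Hence, on every smooth domain $C^2$-close to an annulus, the singular set is an embedded analytic $(n-1)$-sphere along which $w$ has a fold.
\item For $k\geq2$ and $m_1+m_2=n-1$ with $m_1,m_2\geq k-1$, there is a domain of fold type whose singular set is diffeomorphic to $\mathbb S^{m_1}\times\mathbb S^{m_2}$.
\end{enumerate}
\end{thm}

To our knowledge, these are the first open sets of domains on which a non-empty singular set has been determined. They also show that, for $k\geq3$ and $n\geq2k-1$, the one-sided H\"older exponent of the gradient is $\frac12$ rather than $\frac1k$ on an open set of domains.

Our last result shows that a hypersurface of singular points in the sense of \cite{DN} need not have any prescribed one-sided H\"older regularity.

\begin{thm}\label{D}
Let $2\leq k\leq n$ and let $m\geq1$ be an integer. There is a viscosity solution to \eqref{eq} on a ball about the origin for which $\{x_n=0\}$ is a hypersurface of singular points, and which is not $C^{1,\gamma}$ up to the origin, from either side, for any $\gamma>\frac1{4m+2}$.
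\end{thm}

\begin{rmk}
The solutions in Theorem \ref{D} are local, and we do not claim that they extend to solutions of \eqref{LN}. Nor do we prove that \eqref{growth} holds at most singular points of an arbitrary solution. Definition \ref{nd}(ii) fails for $k=n$, and for annuli when $k\geq3$.
\end{rmk}

The results are explained by a hidden obstacle problem. Rescale by $r$ along $\Sigma$ and by $r^2$ across it. In the limit, the distance to $\Sigma$, viewed as a function of the tangential variables and of the normal derivative of $w$, solves the classical obstacle problem. Its free boundary is the graph of the one-sided normal derivative along $\Sigma$. A fold corresponds to a regular free boundary point with non-vertical tangent plane, and Theorem \ref{D} comes from a vertical tangent.

Several ideas are borrowed. The limit equation is a variant of Donaldson's equation, and its linearisation by a partial Legendre transform is due to Donaldson \cite{Don}; see also \cite{He}. Free boundaries in Legendre variables, combined with the Cauchy--Kovalevskaya theorem, were used by Mooney \& Savin \cite{MS} to construct non-$C^1$ solutions of the special Lagrangian equation. Our improvement of flatness is in the spirit of Savin \cite{Sav} and De Silva \cite{DS}. Analyticity is obtained by the parameter trick of Angenent \cite{Ang}, applied to free boundaries in \cite{KRS}.

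The paper is organised as follows. Section \ref{s2} derives the rescaled equation and constructs barriers. Section \ref{s3} proves a perturbative form of Theorem \ref{A}, and Section \ref{s4} removes the smallness assumption. Theorems \ref{B} and \ref{C} are proved in Section \ref{s5}, and Theorem \ref{D} in Section \ref{s6}.

\section{The equation near a nondegenerate jump}\label{s2}

\subsection{Notation and known results}

We work with $v=-w$, and set $\rho=|\nabla v|^2/(2|v|)$ and $S[v]=\nabla^2v+\rho I$. Writing $M\in\Gamma_k$ for $\lambda(M)\in\Gamma_k^+$, equation \eqref{eq} becomes
\begin{equation}\label{veq}
S[v]\in\Gamma_k,\qquad\sigma_k(S[v])=|v|^{-k}.
\end{equation}
A function $v<0$ is a \emph{subsolution} if every $C^2$ function touching it from above has $S\in\Gamma_k$ and $\sigma_k(S)\geq|v|^{-k}$ at the contact point. It is a \emph{supersolution} if no $C^2$ function touching it from below has $S\in\Gamma_k$ and $\sigma_k(S)>|v|^{-k}$ there. We use the comparison principle \cite[Proposition 2.2]{GLN}: a subsolution lying below a supersolution on the boundary of a bounded domain does so throughout the domain.

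We also use Savin's theorem \cite{Sav} in the following form.

\begin{lem}\label{savin}
Let $\bar u$ be smooth on a closed ball. Let $F$ be a degenerate elliptic operator which is analytic and uniformly elliptic in a neighbourhood of the $2$-jets of $\bar u$. Suppose that $\|F[\bar u]\|_{C^4}\leq\ep$ and that $u$ is a viscosity solution of $F[u]=0$ with $|u-\bar u|\leq\ep$. If $\ep$ is small, then $u$ is analytic and $\|u-\bar u\|_{C^4}\leq C\ep$ in the half ball. The constants depend only on the ball, the neighbourhood, the ellipticity, and bounds for the derivatives of $F$ and $\bar u$.
\end{lem}

The case $F[\bar u]=0$ is in \cite{Sav}, followed by Schauder estimates and \cite{Mor}. One reduces to it by correcting $\bar u$ with the implicit function theorem on smaller balls; see also \cite{Fan}. To write \eqref{veq} as $F=0$ in any coordinates, let $F$ be the largest multiple of the identity that can be subtracted from the Hessian while keeping the subsolution inequality.

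Given a unit vector $\nu$, split a symmetric matrix $M$ into its restriction $M_T$ to $\nu^\perp$, its mixed part $M_{T\nu}$, and $M_{\nu\nu}$. With $N=\frac{\partial\sigma_{k-1}}{\partial T}(M_T)$,
\begin{equation}\label{alg}
\sigma_k(M)=M_{\nu\nu}\,\sigma_{k-1}(M_T)-N(M_{T\nu},M_{T\nu})+\sigma_k(M_T).
\end{equation}
Moreover,
\begin{equation}\label{cone}
M\in\Gamma_k\iff M_T\in\Gamma_{k-1}\text{ and }\sigma_k(M)>0.
\end{equation}
The forward implication is standard. For the converse, $M+\lambda\nu\otimes\nu$ lies in $\Gamma_k$ for large $\lambda$ and has positive $\sigma_k$ for all $\lambda\geq0$.

\subsection{The rescaled equation}

Write $x=(x',x_n)$. By \emph{data} we mean a pair $D=(\phi,v_0)$ of polynomials in $x'$ of degree at most three, with $v_0(0)<0$. They represent a hypersurface $\{x_n=\phi\}$ and a trace on it. Put $y=x_n-\phi(x')$, and let $T_D(x',\alpha)$ be the tangential part of $S[v_0+\alpha y]$ on $\{y=0\}$. Up to a positive factor and a decreasing affine change of $\alpha$, this is $T_\alpha$.

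Fix data $\bar D$ carrying a nondegenerate jump at $x'=0$. In this section and the next, $D$ is close to $\bar D$ and $z\in\R^{n-1}$ is close to $0$. By the implicit function theorem, $\sigma_{k-1}(T_D(x',\alpha))=0$ has roots $\alpha^-(x')<\alpha^+(x')$, analytic in $(D,x')$, which again form a nondegenerate jump. Near $T_D(x',\alpha^\pm)$, the cone $\Gamma_{k-1}$ is the set $\{\sigma_{k-1}>0\}$. Hence Definition \ref{nd} gives
\[
\kappa^\pm:=\pm\partial_\alpha\sigma_{k-1}(T_D(x',\alpha^\pm))>0.
\]
We set
\[
Q^\pm=v_0(x')+\alpha^\pm(x')\,y,\qquad\cQ_r(D,z)=\{|x'-z|<r,\ |y|<r^2\}.
\]
For a small $r>0$ and a $C^2$ function $\psi$, introduce for each sign the coordinates $(\xi,\eta)$ and the unknown $u$ by
\begin{equation}\label{coord}
x'=z+r\xi,\qquad y=r^3\psi(\xi)\pm r^2\eta,\qquad v=Q^\pm+r^3u(\xi,\eta).
\end{equation}
On rescaled functions, $\nabla$ acts in $\xi$ only. We omit the signs $\pm$ when they play no role.

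\begin{lem}\label{structure}
Let $S_T$ be the part of $S[v]$ tangent to the level sets of $\eta$, and let $\omega=r^2|d\eta|$. Then
\[
\sigma_{k-1}(S_T)=r\cA,\qquad E:=\omega^{-2}\big(\sigma_k(S[v])-|v|^{-k}\big)=\cA\,u_{\eta\eta}+\cB.
\]
Here $\cA$ and $\cB$ are analytic functions of $(D,z,r,\xi,\eta)$, the $2$-jet of $\psi$, and $(u,\nabla u,u_\eta,\nabla^2u)$, and $\cB$ is in addition a polynomial in $\nabla u_\eta$. This holds on any bounded set of these arguments for $r$ near $0$. At $r=0$,
\begin{equation}\label{r0}
\cA=N\cdot\nabla^2u+\kappa u_\eta,\qquad\cB=-N(\nabla u_\eta+\beta,\nabla u_\eta+\beta)-a,
\end{equation}
where $N>0$, $\kappa>0$, $a>0$ and $\beta\in\R^{n-1}$ depend only on the $3$-jet of $D$ at $z$.
\end{lem}

\begin{proof}
Let $\tilde\phi=\phi+r^3\psi$ and $Y=x_n-\tilde\phi$, and write $v=V(x',Y)$. Then
\[
\nabla^2_xv=V_{YY}\,dY^2+2V_{iY}\,dx^i\,dY+(V_{ij}-V_Y\tilde\phi_{ij})\,dx^i\,dx^j,\qquad i,j<n.
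\]
From \eqref{coord}, $V_Y=\alpha\pm ru_\eta$, $V_{YY}=u_{\eta\eta}/r$, $V_{iY}=\alpha_i\pm u_{i\eta}$ and $V_i=(v_0)_i+O(r^2)$. Also
\[
V_{ij}-V_Y\tilde\phi_{ij}=(v_0)_{ij}-V_Y\phi_{ij}+ru_{ij}+O(r^2),
\]
since the terms $r\alpha\psi_{ij}$ cancel. Therefore $S_T=T_D(x',\alpha\pm ru_\eta)+r\nabla^2u+O(r^2)$. As $\sigma_{k-1}(T_D(x',\alpha(x')))\equiv0$, this gives the formula for $\cA$, with $N$ the Newton tensor of $T=T_D(z,\alpha)$.

Next, $S_{\nu\nu}=\omega^2u_{\eta\eta}/r+O(1)$ and $S_{T\nu}=\pm\omega(\nabla u_\eta+\beta)+O(r)$, where $\beta$ collects $\nabla\alpha$ and terms in the $2$-jet of $D$. All remainders are analytic in the listed arguments. Now \eqref{alg} gives the formula for $E$, with $a=\omega^{-2}(|v_0|^{-k}-\sigma_k(T))$. Since $\sigma_{k-1}(T)=0$ and $\sigma_{k-2}(T)>0$, Newton's inequality gives $\sigma_k(T)\leq0$. Hence $a>0$.
\end{proof}

For small $r$ we have $\cB<0$. By \eqref{cone}, whatever the size of $u_{\eta\eta}$,
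\begin{equation}\label{equiv}
S[v]\in\Gamma_k,\ \ \sigma_k(S[v])\geq|v|^{-k}\iff\cA>0,\ E\geq0\iff u_{\eta\eta}>0,\ E\geq0.
\end{equation}
The same holds with $E>0$ and a strict inequality on the left. At $r=0$, the equation $E=0$ is the \emph{limit equation}
\begin{equation}\label{limit}
u_{\eta\eta}\,(N\cdot\nabla^2u+\kappa u_\eta)=N(\nabla u_\eta+\beta,\nabla u_\eta+\beta)+a.
\end{equation}
It has the solution $h\eta^{3/2}$, where $h>0$ is given by $\frac98\kappa h^2=a+N(\beta,\beta)$. This defines analytic functions $h^\pm=h_D^\pm(x')$, and we take as our model
\[
V_D=Q^\pm+h^\pm(x')|y|^{3/2}\quad\text{for }\pm y\geq0.
\]
For $k=2$, this is the type of expansion considered in \cite{DN}.

Put $t=\eta^{1/2}$ and $f(\xi,t)=u(\xi,t^2)$. Suppose that $f\in C^3$ and $f_t=0$ on $\{t=0\}$. Then
\begin{equation}\label{H}
u_\eta=\frac{f_t}{2t},\qquad\nabla u_\eta=\frac{\nabla f_t}{2t},\qquad H:=tu_{\eta\eta}=\frac{f_{tt}-f_t/t}{4t}
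\end{equation}
are bounded by $C\|f\|_{C^3}$. So $tE=\cA H+t\cB$ is a smooth function of bounded quantities. For $f=h(x')t^3+\ep b$, direct differentiation gives, uniformly up to $t=0$,
\begin{equation}\label{lin}
tE=\tfrac34h\,\ep\,Lb+O(r+\ep^2),\qquad Lb:=N\cdot\nabla^2b-\frac4{3h}N(\beta,\nabla b_t)+\frac\kappa2b_{tt}.
\end{equation}
The operator $L$ has constant coefficients, and it is elliptic because $N(\beta,\beta)<\frac98\kappa h^2$.

\subsection{Barriers}

Let $f=(f^+,f^-)$ be a pair of $C^3$ functions of $(\xi,t)$, $t\geq0$, with $f_t^\pm=0$ on $\{t=0\}$. Set
\[
\psi=\frac{f^-(\xi,0)-f^+(\xi,0)}{\alpha^+-\alpha^-}.
\]
Define $W[f]$ by \eqref{coord}, using $f^\pm$ on the side $\pm(y-r^3\psi)\geq0$. The choice of $\psi$ makes $W[f]$ continuous. It is convenient to use also
\[
\br f=\max_\pm\Big\{Q^\pm+r^3f^\pm\big(\xi,r^{-1}(\pm y)_+^{1/2}\big)\Big\},
\]
which is monotone in $f$. The interface of $W[f]$ is displaced by $r\psi$ in $\eta$, and $u_\eta$ is bounded. Hence
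\begin{equation}\label{bracket}
|W[f]-\br f|\leq Cr^4\sup|\psi|,\qquad V_D=W[ht^3]=\br{ht^3}.
\end{equation}

If $D'=D+r^3(\tilde\phi(\xi),\tilde v(\xi))$ for polynomials $\tilde\phi,\tilde v$ of degree at most three, then $V_{D'}=W[f]$ with
\begin{equation}\label{change}
f^\pm=\tilde v-\alpha_D^\pm\tilde\phi\pm r^{-1}(\alpha_{D'}^\pm-\alpha_D^\pm)\,t^2+h_{D'}^\pm\,t^3.
\end{equation}
Recall that $\alpha$ depends on the $2$-jet of the data and $h$ on the $3$-jet. Thus $f-h_Dt^3$ is bounded in $C^3$ by the size of $(\tilde\phi,\tilde v)$. To leading order in $r$, the coefficient of $t^2$ is affine in $\xi$ and that of $t^3$ is constant.

\begin{lem}\label{barrier}
Let $f$ be a pair as above, and let $r$ be small in terms of $\|f\|_{C^3}$.
\begin{enumerate}[(a)]
\item If $u_{\eta\eta}>0$ and $E>0$ for $t>0$ on both sides, then $W[f]$ is a subsolution.
\item If, on both sides, $\cA<0$ at $t=0$ and $\min(\cA,E)<0$ for $t>0$, then $W[f]$ is a supersolution.
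\end{enumerate}
\end{lem}

\begin{proof}
Off the interface, use \eqref{equiv}. The interface and the trace on it form $C^2$ data $\tilde D$ that are $O(r)$-close to $D$ in $C^2$. The one-sided $x_n$-derivatives are $\tilde\alpha^\pm=\alpha^\pm+O(r)$. Since $\tilde\alpha^-<\tilde\alpha^+$, no $C^2$ function touches $W[f]$ from above there. This proves (a).

If $\chi$ touches from below on the interface, then $\alpha=\partial_n\chi\in[\tilde\alpha^-,\tilde\alpha^+]$ and $S[\chi]_T\leq T_{\tilde D}(\alpha)$. We have $\sigma_{k-1}(T_{\tilde D}(\tilde\alpha^\pm))=r\cA<0$. As $\kappa^\pm>0$, the same sign persists for $\alpha$ near the ends of the interval. On the rest of the interval, Definition \ref{nd}(i) applies. So $T_{\tilde D}(\alpha)\notin\Gamma_{k-1}$, and $S[\chi]\notin\Gamma_k$ by \eqref{cone}.
\end{proof}

For $f=ht^3+\ep b$ we have $\cA=\ep Lb+O(r)$ at $t=0$. Together with \eqref{lin}, this gives the following. Let $b$ be a smooth pair with $b_t=0$ on $\{t=0\}$, defined on a compact set, and let $L^\pm$ be taken at $(\bar D,0)$. If $\ep$, $r/\ep$, $|D-\bar D|$ and $|z|$ are small, then
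\begin{equation}\label{subsuper}
L^\pm b^\pm>0\ (\text{resp. }<0)\implies W[ht^3+\ep b]\text{ is a subsolution (resp. supersolution)}.
\end{equation}

\section{A perturbative regularity theorem}\label{s3}

In this section we prove:

\begin{thm}\label{eps}
There is $\ep_1>0$, depending on $\bar D$, with the following property. Suppose that $|D-\bar D|\leq\ep_1$, $r\leq\ep_1^2$, and $v$ is a viscosity solution of \eqref{veq} with $|v-V_D|\leq\ep_1r^3$ in $\cQ_r(D,0)$. Then, in $\cQ_{r/4}(D,0)$, $-v$ has a fold along a graph $\{x_n=\phi_*(x')\}$ and is analytic elsewhere. Moreover, $|\phi_*-\phi|+r|\nabla(\phi_*-\phi)|\leq C\ep_1r^3$.
\end{thm}

\subsection{Improvement of flatness}

\begin{prop}\label{improve}
There are $\theta\in(0,1)$ and $\ep_0,C>0$ such that the following holds. Suppose that $|D-\bar D|+|z|\leq\ep_0$, $r\leq\ep^2\leq\ep_0^2$, and a solution $v$ satisfies $|v-V_D|\leq\ep r^3$ in $\cQ_r(D,z)$. Then there are data $D'$ with $|\nabla^i(D'-D)(z)|\leq C\ep r^{3-i}$ for $0\leq i\leq3$ and
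\[
|v-V_{D'}|\leq\theta^{1/2}\ep\,(\theta r)^3\quad\text{in }\cQ_{\theta r}(D',z).
\]
\end{prop}

\begin{proof}
Consider a sequence of solutions satisfying the hypotheses with $\ep\to0$, $D\to\bar D$ and $z\to0$. It suffices to prove the conclusion along a subsequence, with $\theta$ and $C$ depending only on $\bar D$. The hypothesis says that
\begin{equation}\label{trap0}
\br{ht^3-\ep}\leq v\leq\br{ht^3+\ep}.
\end{equation}
Using \eqref{coord} with $\psi=0$, write $u^\pm=h^\pm t^3+\ep\hat b_\ep^\pm$. By Lemma \ref{savin} and \eqref{lin}, a subsequence of $\hat b_\ep^\pm$ converges in $C^2_{\rm loc}(B_1\times(0,1))$ to $\hat b^\pm$, with $|\hat b^\pm|\leq1$ and $L^\pm\hat b^\pm=0$.

\step1 We compare $v$ with solutions of an oblique problem on thin strips. Let $\tau\in\{\frac14,\frac18,\dots\}$. Fix a cut-off function $\zeta_0\in C_c^\infty(B_1)$ with $0\leq\zeta_0\leq1$ and $\zeta_0=1$ on $B_{3/4}$. On $(\R/4\mathbb Z)^{n-1}\times[0,\tau]$, let $b_\tau^\pm$ solve
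\[
L^\pm b_\tau^\pm=0,\qquad\partial_tb_\tau^\pm=0\text{ on }\{t=0\},\qquad b_\tau^\pm=\zeta_0\hat b^\pm\text{ on }\{t=\tau\}.
\]
These functions are smooth \cite[Chapter 6]{GT}, and $|b_\tau|\leq1$ by the maximum principle. For $|\xi_0|\leq\frac12$ put
\[
\Psi=\Big(2-\frac{t^2}{\tau^2}\Big)\exp\Big(\frac\lambda\tau\sqrt{\tau^2+|\xi-\xi_0|^2}\Big),\qquad\delta_\tau=3e^{-\lambda/(4\tau)}.
\]
Then $L^\pm\Psi$ is at most $\tau^{-2}(C\lambda-\kappa^\pm)$ times the exponential. We fix $\lambda\leq1$, independent of $\tau$, so that $L^\pm\Psi<0$. By \eqref{subsuper}, $W[ht^3+\ep(b_\tau+\delta_\tau\Psi)]$ is eventually a supersolution on $\{|\xi-\xi_0|<\frac14,\ t<\tau\}$.

On the lateral boundary, $b_\tau+\delta_\tau\Psi\geq2$, so the barrier exceeds $v$ by \eqref{trap0} and \eqref{bracket}. On $\{t=\tau\}$ it exceeds $v$ because $\hat b_\ep\to\hat b$. By comparison, it exceeds $v$ inside. We evaluate this at $\xi=\xi_0$, argue in the same way from below, and set $e_\tau=7\delta_\tau$. For small $\ep$ we obtain
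\begin{equation}\label{trap1}
\br{ht^3+\ep(b_\tau-e_\tau)}\leq v\leq\br{ht^3+\ep(b_\tau+e_\tau)}\quad\text{for }|\xi|\leq\tfrac12,\ t\leq\tfrac\tau2.
\end{equation}

\step2 We show that the functions $b_\tau$ are uniformly smooth. By \eqref{trap1}, $|\hat b-b_\tau|\leq e_\tau$ on $B_{1/2}\times(0,\tau/2]$. So $b_{\tau/2}-b_\tau$ solves the homogeneous oblique problem and is bounded by $2e_\tau$ on $B_{1/2}\times[0,\tau/4]$. By boundary Schauder estimates, its $C^4$ norm on $B_{1/4}\times[0,\tau/8]$ is at most $Ce_\tau\tau^{-4}$. These numbers are summable over dyadic $\tau$. Hence
\[
\|b_\tau\|_{C^4(B_{1/4}\times[0,\tau/8])}\leq C_0,
\]
with $C_0$ depending only on $\bar D$. Let $\theta=\tau/16$ and let $P^\pm$ be the cubic Taylor polynomial of $b_\tau^\pm$ at the origin. Then $LP=0$, and $P_t=0$ on $\{t=0\}$. Also $|b_\tau-P|+e_\tau\leq C_1\theta^4$ for $|\xi|,t\leq2\theta$. We now fix $\tau$ so that $C_1\theta^4\leq\frac12\theta^{7/2}$.

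\step3 We absorb $P$ into the data. Let $\bar\alpha^\pm$ be the slopes of $\bar D$ at $0$. Define $\tilde\phi,\tilde v$ by $\tilde v-\bar\alpha^\pm\tilde\phi=P^\pm(\xi,0)$, and let $D'=D+\ep r^3(\tilde\phi,\tilde v)$. By \eqref{change}, $V_{D'}=W[ht^3+\ep b_\ep]$. Along a subsequence, $b_\ep$ converges in $C^3$ to a polynomial $b$ with $b-P=c_2(\xi)t^2+c_3t^3$, where $c_2$ is affine and $c_3$ is constant.

Applying \eqref{lin} to the data $D'$ shows that $tE=O(r)=o(\ep)$ for $V_{D'}$. Applying it to $D$ then gives $Lb=0$. Evaluating $L(b-P)=0$ at $t=0$ gives $c_2=0$, and then $c_3=0$. So $b=P$. By \eqref{trap1} and \eqref{bracket},
\[
|v-V_{D'}|\leq\big(\tfrac12\theta^{7/2}+o(1)\big)\ep r^3\quad\text{in }\cQ_{\theta r}(D',z).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{eps}}

\begin{proof}
\step1 We construct a $C^{3,1/2}$ hypersurface. For $|z|\leq r/2$, iterate Proposition \ref{improve}, starting from $\cQ_{r/2}(D,z)$ with $\ep=8\ep_1$. The condition $r\leq\ep^2$ is preserved, and the changes in the data are summable. We obtain data $D_z=(\phi_z,v_{0,z})$ with $|\nabla^i(D_z-D)(z)|\leq C\ep_1r^{3-i}$. By \eqref{change},
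\begin{equation}\label{pointwise}
|v-V_{D_z}|\leq C\ep_1r^{-1/2}s^{7/2}\quad\text{in }\cQ_s(D_z,z),\quad0<s\leq r/3.
\end{equation}

Close models have close data. Indeed, suppose two data differ at $x'$ by $(\delta\phi,\delta v)$. The difference of the models, evaluated on the two graphs, equals $\delta v-(\bar\alpha^\pm+o(1))\delta\phi$, with one sign for each graph. These two numbers control $|\delta\phi|+|\delta v|$.

Apply this to $D_z$ and $D_{z'}$ on $B_s(z)$, for dyadic $s$ decreasing to $|z-z'|$. At each stage, the previous one keeps both graphs in the boxes where \eqref{pointwise} holds. Since the data are polynomials, we get
\[
|\nabla^i(D_z-D_{z'})(z)|\leq C\ep_1r^{-1/2}|z-z'|^{7/2-i}.
\]
Therefore $\phi_*(z):=\phi_z(z)$ and $v_*(z):=v_{0,z}(z)$ are $C^{3,1/2}$, with Taylor polynomials $D_z$.

\step2 We prove regularity in the variable $\sqrt{|y|}$. By \eqref{pointwise}, Lemma \ref{savin} applies at every scale $s$ on compact subsets of $\cQ_s(D_z,z)\setminus\{x_n=\phi_z\}$. So $v$ is analytic off the graph of $\phi_*$. Put
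\[
F^\pm(x',t)=v(x',\phi_*(x')\pm t^2),\qquad F_z^\pm(x',t)=V_{D_z}(x',\phi_z(x')\pm t^2).
\]
The functions $F_z^\pm$ are uniformly smooth up to $t=0$. By Lemma \ref{savin} and Step 1, the scale-invariant $C^{3,1/2}$ norm of $F^\pm-F_z^\pm$ on $B_{s/2}(z)\times(s/4,3s/4)$ is $O(s^{7/2})$. Also, the third derivatives of $F_z^\pm$ at $(z,0)$ are $\frac12$-H\"older in $z$. It follows that $F^\pm$ is $C^{3,1/2}$ up to $t=0$, and has the same cubic Taylor polynomial as $F_z^\pm$ at $(z,0)$. In particular, $F_t^\pm=0$ on $\{t=0\}$.

\step3 We show that $\phi_*$ and $v_*$ are analytic. Fix $z$, and use \eqref{coord} with data $D_z$ and a small scale $s$ in place of $r$. By Step 2, $v=W[f]$ on $B_1\times[0,1]$, and $f\to h(z)t^3$ in $C^{3,\gamma}$ as $s\to0$, where $\gamma=\frac14$. The equation reads
\[
\cG[f]:=\cA+t\cB/H=0,
\]
with $H$ as in \eqref{H}.

The functions $q\in C^\gamma$ with $tq\in C^{1,\gamma}$ form a Banach algebra $\mathcal Y\supset C^{1,\gamma}$, because
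\[
d(tq_1q_2)=q_1\,d(tq_2)+q_2\,d(tq_1)-q_1q_2\,dt.
\]
If $f\in C^{3,\gamma}$ and $f_t=0$ on $\{t=0\}$, then $H$ and $\nabla u_\eta$ lie in $\mathcal Y$, while all other arguments of $\cA$ and $\cB$ lie in $C^{1,\gamma}$. Moreover, $H$ is close to the constant $\frac34h$. So $\cG$ is an analytic map of $(s,f)$ with values in $C^{1,\gamma}$. By \eqref{lin}, its derivative in $f$ at $(0,ht^3)$ is $(L^+,L^-)$.

Take $\zeta\in C_c^\infty(B_{1/2})$ with $\zeta(0)=1$. For small $\lambda\in\R^{n-1}$ let
\[
\Theta_\lambda(\xi)=\xi+\zeta(\xi)\lambda,\qquad f_\lambda=f(\Theta_\lambda\xi,t).
\]
By the chain rule, $f_\lambda$ solves an equation $\cG_\lambda[f_\lambda]=0$ which is analytic in $(\lambda,f_\lambda)$. On $\{t=1\}$,
\[
f_\lambda^\pm=\tilde u^\pm(\Theta_\lambda\xi,\,1\pm s\psi_\lambda).
\]
Here $\psi_\lambda=\psi\circ\Theta_\lambda$ is determined linearly by the traces of $f_\lambda$, and $\tilde u^\pm$ is the rescaling of $v$ with $\psi=0$. Near $\eta=1$, $\tilde u^\pm$ is analytic, and its $C^4$ norm is bounded independently of $s$.

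The pair $q=f_\lambda-f$ is supported in $B_{1/2}\times[0,1]$. Regard it as a function on $(\R/4\mathbb Z)^{n-1}\times[0,1]$, and let $\zeta_0$ be as in the proof of Proposition \ref{improve}. Then $q_t=0$ on $\{t=0\}$, and
\begin{align*}
\zeta_0\,\cG_\lambda[f+q]+(1-\zeta_0)Lq&=0,\\
\zeta_0\big(f+q-\tilde u(\Theta_\lambda\xi,1\pm s\psi_\lambda)\big)+(1-\zeta_0)q&=0\quad\text{on }\{t=1\}.
\end{align*}
This system is analytic in $(\lambda,q)$. As $s\to0$, its derivative in $q$ at $(0,0)$ converges in operator norm to $q\mapsto(Lq,q|_{t=1})$. The latter is an isomorphism from $\{q\in C^{3,\gamma}:q_t|_{t=0}=0\}$ onto $C^{1,\gamma}\times C^{3,\gamma}$.

Fix $s$ small. Since $f\in C^{3,1/2}$, the map $\lambda\mapsto f_\lambda$ is continuous into $C^{3,\gamma}$. By the analytic implicit function theorem, it is analytic. In particular, $f^\pm(\lambda,0)=f_\lambda^\pm(0,0)$ is analytic in $\lambda$. Hence $\phi_*$ and $v_*$ are analytic near $z$. So are the one-sided slopes $\alpha^\pm$, which are simple roots of the jump relation.

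\step4 We prove analyticity in $t$. Consider the upper side, and rotate so that $\nabla\phi_*(z)=0$. This changes $(x',t)$ by an analytic diffeomorphism. The function
\[
p=\partial_nv=F_t/(2t)=\alpha^+(x')+\tfrac32h\,t+o(t)
\]
is $C^{1,\gamma}$ in $(x',t)$. So $(x',p)$ are $C^{1,\gamma}$ coordinates, ranging locally over $\{p\geq\alpha^+(x')\}$.

Let $\Phi(x',p)=px_n-v$. Then $\Phi_p=x_n$ and $\Phi_i=-\partial_iv$ for $i<n$, so $\Phi\in C^{2,\gamma}$ up to the boundary. Also
\begin{equation}\label{leg}
\nabla_x^2v=\Phi_{pp}^{-1}\,\mathbf n\otimes\mathbf n-\nabla_{x'}^2\Phi,\qquad\mathbf n=e_n-\nabla_{x'}\Phi_p.
\end{equation}
Since $\sigma_k$ is affine in rank-one directions, $\Phi$ solves the analytic equation
\[
\frac{\partial\sigma_k}{\partial M}(S')(\mathbf n,\mathbf n)+\Phi_{pp}\big(\sigma_k(S')-|v|^{-k}\big)=0,\qquad S'=\rho I-\nabla_{x'}^2\Phi.
\]
At $(z,\alpha^+(z))$ we have $\Phi_{pp}=0$, $\mathbf n=e_n$ and $S'_T=T_{D_z}(z,\alpha^+)$. The principal part of the linearisation there is $-N\cdot\nabla_{x'}^2-a\,\partial_p^2$, which is elliptic.

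The boundary $\{p=\alpha^+(x')\}$ and the Dirichlet data $p\phi_*-v_*$ are analytic. By Morrey's theorem \cite[Part II]{Mor}, $\Phi$ is analytic up to the boundary. The function $t^2=\Phi_p-\phi_*$ vanishes there to exactly second order. So $t$ is an analytic coordinate, and $F=p\Phi_p-\Phi$ is analytic in $(x',t)$. The lower side is treated in the same way.

Finally, $(x',t)$ and $(\pi,|d|^{1/2})$ are analytically equivalent coordinates. Since $h^\pm>0$, we obtain \eqref{fold}.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s4}

Choose coordinates in which $x_0=0$ and $\nu(x_0)=e_n$. Let $D$ consist of the cubic Taylor polynomials of the graph function of $\Sigma$ and of $-w_0$, and let $\alpha^\pm=-w_1^\pm$. By Young's inequality, errors of order $|x'||y|+y^2$ can be absorbed in \eqref{growth}. So, with a new $\Lambda$ and $Q^\pm=v_0+\alpha^\pm y$,
\begin{equation}\label{growth2}
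\Lambda^{-1}|y|^{3/2}-\Lambda|x'|^3\leq v-\max(Q^+,Q^-)\leq\Lambda(|y|^{3/2}+|x'|^3).
\end{equation}
Let $u_r$ be the rescaling \eqref{coord} of $v$ with $z=0$, $\psi=0$ and the sign $+$. We consider it for both signs of $\eta$. Then, for some $c>0$,
\begin{equation}\label{ubounds}
\begin{aligned}
\Lambda^{-1}\eta^{3/2}-\Lambda|\xi|^3\leq u_r&\leq\Lambda(\eta^{3/2}+|\xi|^3)&&\text{for }\eta\geq0,\\
u_r&\geq c|\eta|/r-\Lambda|\xi|^3&&\text{for }\eta\leq0.
\end{aligned}
\end{equation}
Everything below applies equally to the sign $-$.

We first check that the jump is nondegenerate when $k=2$. Let $\chi(\xi,\eta)$ be a quadratic polynomial with bounded coefficients. The computation in Lemma \ref{structure} shows that $Q^++r^3\chi$ has
\[
S_T=T_D(0,\alpha^+)+O(r),\qquad S_{T\nu}=O(1),\qquad S_{\nu\nu}=\chi_{\eta\eta}/r+O(1).
\]
For large $K$, $u_r-K(|\xi|^2+(\eta-1)^2)$ has a local maximum near $(0,1)$. So $T_D(0,\alpha^+)\in\overline{\Gamma_{k-1}}$ by \eqref{cone}. Also, $u_r+K|\xi|^2-\eta^2/(2\Lambda)$ has an interior minimum in $B_1\times(-1,1)$. If $T_D(0,\alpha^+)\in\Gamma_{k-1}$, this contradicts the supersolution property for small $r$, by \eqref{alg} and \eqref{cone}. Thus $\alpha^+$, and likewise $\alpha^-$, is a root of the jump relation. For $k=2$, this is all that is needed.

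From now on we take $\bar D=D$ and replace the constants $\alpha^\pm$ by the functions $\alpha^\pm(x')$. This preserves \eqref{growth2} and \eqref{ubounds} after enlarging $\Lambda$.

\subsection{Two compactness lemmas}

The rescaled equation is not uniformly elliptic, and we do not know that $u_r$ is convex in $\eta$. The next two lemmas replace these properties. The first combines the method of Ishii \& Lions \cite{IL} with a reflection and an inequality of the kind used by Chou \& Wang \cite{CW}.

\begin{lem}\label{modulus}
For each $R$ there is $K$ such that, for small $r$,
\[
u_r(\xi,\eta_2)-u_r(\xi,\eta_1)\leq K(\eta_2-\eta_1)^{1/2}\quad\text{for }|\xi|\leq R,\ -R\leq\eta_1\leq\eta_2\leq R.
\]
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{push}
M\in\Gamma_k,\quad M_{nn}\leq-\ell<0\implies M+\ell\,e_n\otimes e_n-\tfrac\ell nI\in\Gamma_k.
\end{equation}
Let $M_s=M+s\,e_n\otimes e_n-\frac snI$ for $0\leq s\leq\ell$, so that $(M_s)_{nn}\leq0$. While $M_s\in\Gamma_k$, identity \eqref{alg} with $k-1$ in place of $k$ gives $\sigma_{k-1}(M_s)\leq\sigma_{k-1}((M_s)_T)$. Hence
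\[
\frac d{ds}\sigma_k(M_s)=\sigma_{k-1}((M_s)_T)-\frac{n-k+1}n\,\sigma_{k-1}(M_s)\geq0,
\]
and $M_s$ cannot leave $\Gamma_k$. This proves \eqref{push}.

Fix $\xi$, and let $l$ be the affine approximation of $Q^+$ at $x_1=(r\xi,\phi(r\xi))$. For $|X'|\leq1$ and $|X_n|\leq R+2$, set $G(X)=r^{-3}(v-l)(x_1+r^2X)$. Then $G(0,\eta)=u_r(\xi,\eta)$. On this set, $Q^+-l=O(r^4)$, and $\max(Q^+,Q^-)-Q^+$ is non-increasing in $x_n$. So \eqref{growth2} gives
\[
G(X',X_n)-G(X',Z_n)\leq C_R\quad\text{for }X_n\geq Z_n.
\]

Suppose that the assertion fails at $\eta_1,\eta_2$ for some large $K$. With $K_0=C_R+1$, maximise
\[
G(X)-G(Z)-K(X_n-Z_n)^{1/2}-\delta^{-1}|X'-Z'|^2-K_0\big(|X'|^2+(X_n-\eta_2)^2\big)
\]
over $X_n\geq Z_n$. The maximum is bounded below by a positive number independent of $\delta$. For small $\delta$, it is therefore attained at interior points with $0<X_n-Z_n<1$.

Apply the theorem on sums \cite[Theorem 3.2]{CIL} to $G$ and to the reflected function $G(Z',-Z_n)$. We obtain limiting Hessians $M_1$ and $M_2$ of upper and lower test functions, respectively. Evaluating the matrix inequality on $(e_n,0)$ and on vectors $(e,e)$ gives
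\[
(M_1)_{nn}\leq-K/4+3K_0,\qquad M_2\geq M_1+K\,e_n\otimes e_n-3K_0I.
\]
Now $S[v]=r^{-1}\nabla^2G+\rho I$, and $0\leq\rho\leq C$ because $v$ is Lipschitz. Since $\Gamma_k$ is invariant under reflections, the equation gives $M_1+I\in\Gamma_k$ and $M_2-I\notin\Gamma_k$ for small $r$. For $K$ large in terms of $K_0$, this contradicts \eqref{push} with $M=M_1+I$ and $\ell=K/8$.
\end{proof}

The second lemma is a measure estimate of Alexandrov--Bakelman--Pucci type. The \emph{upper limit} of a sequence $f_j$ is $f^*(x)=\limsup_{j\to\infty,\ x'\to x}f_j(x')$.

\begin{lem}\label{ae}
Let $f_j$ be continuous and locally uniformly bounded on an open subset of $\R^n$, and let $M>0$ be a constant matrix. Suppose that there is $C_0$ with the following property. For every $K$ and all $j\geq j(K)$, each quadratic polynomial $\chi$ with coefficients bounded by $K$ that touches $f_j$ from above satisfies $M\cdot\nabla^2\chi\geq-C_0(1+|\nabla\chi|)$ at the contact point. Then a subsequence converges almost everywhere to its upper limit.
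\end{lem}

\begin{proof}
We may take $M=I$ and assume that the $f_j$ are uniformly bounded. Pass to a subsequence whose hypographs converge. Fix a ball $B$ compactly contained in the domain and a small $\delta>0$. For $z\in B$, let
\[
f_j^\delta(z)=\max_x\big(f_j(x)-|x-z|^2/(2\delta)\big),
\]
and let $\mathcal C_j$ be the set of all maximisers. It lies within distance $C\sqrt\delta$ of $B$. The functions $f_j^\delta$ converge uniformly to $(f^*)^\delta$. So, for a maximiser $x$ belonging to $z$,
\[
f_j(x)-\frac{|x-z|^2}{2\delta}=f_j^\delta(z)\geq f^*(x)-\frac{|x-z|^2}{2\delta}-o(1).
\]
That is, $f_j\geq f^*-o(1)$ on $\mathcal C_j$.

At almost every $z$, the semiconvex function $f_j^\delta$ has a Hessian $J\geq-I/\delta$, and the maximiser is $x=z+\delta\nabla f_j^\delta(z)$. For $J'>J$, the function $f_j$ is touched from above at $x$ by a quadratic polynomial with gradient $O(\delta^{-1/2})$ and Hessian $Y=J'(I+\delta J')^{-1}<I/\delta$.

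Let $j$ be large. Then $Y$ has no eigenvalue below $-n/\delta$. Otherwise, raising such eigenvalues to $-n/\delta$ would give a bounded test polynomial with Laplacian at most $-1/\delta$. So the hypothesis applies to $Y$, and $\operatorname{tr}Y\geq-C\delta^{-1/2}$. By the arithmetic-geometric mean inequality,
\[
\det(I+\delta J')=\det(I-\delta Y)^{-1}\geq1-C\sqrt\delta.
\]
Let $J'\to J$. Since $z\mapsto x$ is the gradient of a convex function, we get $|\mathcal C_j|\geq(1-C\sqrt\delta)|B|$. Hence $|B\setminus\mathcal C_j|\leq C\sqrt\delta$. As $\limsup f_j\leq f^*$ and $\delta$ is arbitrary, $f_j\to f^*$ in measure. The lemma follows.
\end{proof}

\subsection{The obstacle problem}

\begin{proof}[Proof of Theorem \ref{A}]
Let $r_j\to0$ and $u_j=u_{r_j}$. We pass to subsequences without comment.

\step1 We take the limit of $u_j$ on $\{\eta>0\}$. By \eqref{equiv}, bounded test functions from above satisfy $\cA>0$, $\chi_{\eta\eta}>0$ and $E\geq0$. So Lemma \ref{ae} applies locally, and $u_j$ converges almost everywhere to its upper limit $u^*$. Moreover, $u^*$ is convex in $\eta$ and is a viscosity subsolution of \eqref{limit}.

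For a smooth function, the condition $u_{\eta\eta}>0$ together with ``$\geq$'' in \eqref{limit} is equivalent to the family of inequalities
\begin{equation}\label{family}
N\cdot\nabla^2u+\kappa u_\eta+2N(q,\nabla u_\eta+\beta)+\big(N(q,q)+s^2\big)u_{\eta\eta}\geq2s\sqrt a,\qquad q\in\R^{n-1},\ s>0.
\end{equation}
This is seen by minimising in $q$ and $s$. Each inequality is linear and elliptic, with constant coefficients. So $u^*$ satisfies \eqref{family} in the sense of distributions, and its mollifications are classical subsolutions of \eqref{limit}.

\step2 We pass to the partial Legendre transform. Define
\[
\Phi_j(\xi,p)=\max_{|\eta|\leq1/r_j}\big(p\eta-u_j(\xi,\eta)\big),\qquad\Phi(\xi,p)=\sup_{\eta>0}\big(p\eta-u^*(\xi,\eta)\big).
\]
By \eqref{ubounds}, for bounded $(\xi,p)$ the maximisers lie in $[-Cr_j,C]$, and $\Phi_j$ is bounded. For almost every $\xi$, $u_j(\xi,\eta)\to u^*(\xi,\eta)$ for almost every $\eta>0$. Lemma \ref{modulus} bounds $u_j(\xi,\eta)$ from below by its values at nearby larger $\eta$. Hence $\Phi_j(\xi,p)\to\Phi(\xi,p)$ for almost every $\xi$ and all $p$.

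Let $\chi(\xi,p)$ be smooth with $\chi_{pp}>0$, and let $\chi^\flat(\xi,\eta)$ be its Legendre transform in $p$. Substituting the analogue of \eqref{leg} into \eqref{r0} gives, at $r=0$,
\begin{equation}\label{cL}
E[\chi^\flat]=\frac{\kappa p-\cL\chi}{\chi_{pp}},\qquad\cL:=N\cdot\nabla^2-2N(\beta,\nabla\partial_p)+\big(a+N(\beta,\beta)\big)\partial_p^2.
\end{equation}
The operator $\cL$ is elliptic.

Suppose that a quadratic polynomial $\chi$ with bounded coefficients touches $\Phi_j$ from above at $(\xi_0,p_0)$. Then $\chi_{pp}\geq0$. After adding $\delta(p-p_0)^2$ to $\chi$, the function $\chi^\flat$ touches $u_j$ from below at $(\xi_0,\chi_p(\xi_0,p_0))$. So $E[\chi^\flat]\leq0$ by \eqref{equiv}. That is, the original polynomial satisfies $\cL\chi\geq\kappa p_0-C\delta-o(1)$.

By Lemma \ref{ae}, the upper limit $\Phi^*$ of $\Phi_j$ equals $\Phi$ almost everywhere. Letting $\delta\to0$ gives $\cL\Phi^*\geq\kappa p$, in the viscosity sense and hence in the sense of distributions.

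\step3 We derive the obstacle problem. Let $\mu(\xi)=u^*_\eta(\xi,0+)$, which is locally bounded above. Let $\tilde u$ be a mollification of $u^*$, fix $\eta_0>0$, and put
\[
\tilde\Phi=\sup_{\eta\geq\eta_0}(p\eta-\tilde u),\qquad\tilde\mu=\tilde u_\eta(\cdot,\eta_0).
\]
Where $p>\tilde\mu$, \eqref{cL} gives $\cL\tilde\Phi\leq\kappa p$. Where $p<\tilde\mu$, we have $\cL\tilde\Phi=-N\cdot\nabla^2\tilde u(\cdot,\eta_0)\leq\kappa\tilde\mu$. Since $\tilde\Phi$ is $C^1$ and piecewise smooth, $\cL\tilde\Phi\leq\kappa\max(p,\tilde\mu)$ as distributions.

Now remove the mollification and then let $\eta_0\to0$, using convexity in $\eta$ and Fatou's lemma. We obtain
\begin{equation}\label{twosided}
\kappa p\leq\cL\Phi\leq\kappa\max(p,\mu(\xi)).
\end{equation}
Thus $\Phi\in W^{2,q}_{\rm loc}$ for all finite $q$. The upper semicontinuous subsolution $\Phi^*$ is its continuous representative, which we denote by $\Phi$ from now on. The function $U=\Phi_p$ is continuous, non-negative and non-decreasing in $p$. For almost every $\xi$, it vanishes exactly when $p\leq\mu(\xi)$.

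Almost everywhere on $\{p<\mu(\xi)\}$, the first derivatives of $U$ vanish and $\nabla^2\Phi$ does not depend on $p$. So $\cL\Phi$ is a function of $\xi$ alone there. Letting $p\uparrow\mu(\xi)$ in \eqref{twosided} identifies this function as $\kappa\mu$. Hence $\cL\Phi=\kappa\max(p,\mu)$. Differentiating in $p$ gives
\begin{equation}\label{obstacle}
\cL U=\kappa\,\mathbf 1_{\{U>0\}},\qquad U\geq0.
\end{equation}

\step4 We expand the limit at the origin. By \eqref{ubounds},
\[
cp_+^3-\Lambda|\xi|^3\leq\Phi\leq Cp_+^3+\Lambda|\xi|^3.
\]
By monotonicity, $U(0,p)\geq cp^2$ for $p>0$, and $U(\xi,p)\leq2\Lambda|\xi|^3/|p|$ for $p<0$.

A solution of \eqref{obstacle} has supremum at least $cR^2$ on any ball of radius $R$ centred at a point where it is positive. Suppose that $p<0$ and $|\xi|\leq\delta|p|$, and take $R=\delta|p|$. The supremum is then at most $C\delta^3p^2$, which is less than $c\delta^2p^2$ for small $\delta$. So $U$ vanishes on a cone around the negative $p$-axis. The origin is therefore a free boundary point at which $\{U=0\}$ has positive density.

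By Caffarelli's theorem \cite{Caf77,Caf98} and Kinderlehrer \& Nirenberg \cite{KN}, the free boundary is smooth near such a point, and
\[
U=(e\cdot(\xi,p))_+^2+o(|\xi|^2+p^2)
\]
for some vector $e\neq0$. The bound on $U(0,p)$ shows that $e$ has a positive $p$-component. So, near $0$, $\mu$ agrees almost everywhere with a smooth function $B\cdot\xi+O(|\xi|^2)$.

Let $u(\xi,\eta)=\sup_p(p\eta-\Phi(\xi,p))$. Near the origin, $u$ is continuous up to $\eta=0$. It equals $u^*$ almost everywhere, and hence everywhere in $\{\eta>0\}$, as $u^*$ is an upper semicontinuous subsolution of \eqref{family}. Its trace satisfies $N\cdot\nabla^2u(\cdot,0)=-\kappa\mu$ and is $O(|\xi|^3)$. So $u(\xi,0)=P_0(\xi)+O(|\xi|^4)$ for a homogeneous cubic $P_0$. Since $u_\eta$ is the inverse function of $U(\xi,\cdot)$,
\begin{equation}\label{cubic}
u=P_0(\xi)+(B\cdot\xi)\,\eta+h'\eta^{3/2}+o(|\xi|^3+\eta^{3/2}),\qquad h'>0.
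\end{equation}
The leading part of \eqref{cubic} solves \eqref{limit}, by \eqref{cL} applied to the blow-up of $\Phi$. For a function of this form, \eqref{limit} says that
\begin{equation}\label{determine}
N\cdot\nabla^2P_0+\kappa B\cdot\xi=0,\qquad\tfrac98\kappa h'^2=a+N(B+\beta,B+\beta).
\end{equation}
Thus $P_0$ determines $B$ and $h'$.

\step5 We prove uniform convergence across the interface. Let $u=(u^+,u^-)$ be the limits obtained for the two signs along a common subsequence. We claim that, for every $\delta>0$ and all large $j$,
\begin{equation}\label{trap2}
\br{u-3\delta}\leq v\leq\br{u+3\delta}
\end{equation}
on a fixed neighbourhood of the origin in the variables $(\xi,\eta)$.

Since $\Phi^*$ is continuous, $u_j\geq p\eta-\Phi_j\geq p\eta-\Phi-o(1)$, locally uniformly. This gives the lower bound for $\eta\geq-Cr_j$. For smaller $\eta$, it follows from \eqref{ubounds}. The upper bound away from $\eta=0$ holds because $u^*=u$.

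Near $\eta=0$, fix $\xi_0$ and consider the pair
\[
f^\pm=u^\pm(\xi_0,0)+2\delta+K|\xi-\xi_0|^2-K'\eta\quad\text{on }\{|\xi-\xi_0|\leq R,\ 0\leq\eta\leq\tau\}.
\]
We choose the constants in the following order.
\begin{itemize}
\item Take $R$ so small that $u^\pm$ oscillates by at most $\delta/2$ on $B_R(\xi_0)\times[0,R]$.
\item Take $K$ so large that $KR^2$ dominates the bounds in \eqref{ubounds}.
\item Take $K'$ so large that $\cA=2K\operatorname{tr}N-\kappa K'+O(r_j)<0$ on both sides.
\item Take $\tau<R$ with $K'\tau\leq\delta$.
\end{itemize}
By Lemma \ref{barrier}(b), $W[f]$ is a supersolution. For large $j$, it exceeds $v$ on the lateral boundary by \eqref{growth2}, and on $\{\eta=\tau\}$ because $u^*=u$. Comparison and \eqref{bracket} give the upper bound in \eqref{trap2} at $\xi=\xi_0$ for $|\eta|\leq\tau/2$. This is uniform in $\xi_0$, so the claim follows.

\step6 We conclude. Define homogeneous cubics $\tilde\phi,\tilde v$ by $\tilde v-\alpha^\pm(0)\tilde\phi=P_0^\pm$, and let $D'=D+(\tilde\phi(x'),\tilde v(x'))$. These data have the same $2$-jet at $0$ as $D$, so they carry a nondegenerate jump.

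By \eqref{change} and \eqref{lin}, the rescalings of $V_{D'}$ converge to solutions of \eqref{limit}. These have the form of the leading part of \eqref{cubic} and have traces $P_0^\pm$. By \eqref{determine}, they coincide with that leading part. So \eqref{cubic} and \eqref{trap2} give
\[
\limsup_{j\to\infty}\ r_j^{-3}\sup_{\cQ_{\theta r_j}(D',0)}|v-V_{D'}|=o(\theta^3)\quad\text{as }\theta\to0.
\]
Choose $\theta$ small and then $j$ large. Theorem \ref{eps} applies with $\bar D=D'$ and $r=\theta r_j$. By \eqref{growth2}, $v$ is not differentiable at $x_0$. So $x_0$ lies on the resulting fold.
\end{proof}

\section{Proof of Theorems \ref{B} and \ref{C}}\label{s5}

\subsection{Proof of Theorem \ref{B}}

\begin{proof}
Let $\Omega_j\to\Omega_0$ in $C^2$. Denote the solutions on these domains by $w_j$ and $\bar w$, and the singular set of $\bar w$ by $\Sigma_0$. The domains have interior and exterior tangent balls of a uniform radius $R$. The hyperbolic metrics inside and outside such a ball give the solutions $c\,|R^2-|x-x_1|^2|/(2R)$, with $c=c(n,k)$. By comparison, $w_j$ lies between the interior and the exterior solution.

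Near a point at small distance $\delta$ from $\partial\Omega_j$, the rescaling of $w_j$ by $\delta$ is therefore $O(\delta)$-close to the half-space solution $cx_n$. By Lemma \ref{savin}, $w_j$ is smooth in a collar of $\partial\Omega_j$ whose width is independent of $j$.

It also follows that $w_j/\bar w=1+O(\delta)+o(1)$ at distance $\delta$ from $\partial\Omega_0$. The function $-\lambda\bar w$ is a subsolution for $\lambda\geq1$ and a supersolution for $\lambda\leq1$. Comparison therefore gives $w_j\to\bar w$ locally uniformly.

At a point of $\Sigma_0$, choose graph coordinates, and let $D$ consist of the cubic Taylor polynomials of the graph function and of the trace of $-\bar w$. The rescalings of $-\bar w$ converge to solutions of \eqref{limit}. So the coefficients of $|y|^{3/2}$ at this point are $h_D^\pm$, and $|\bar w+V_D|\leq Cr^4$ in $\cQ_r(D,0)$. For any fixed small $r$, Theorem \ref{eps} thus applies to $-w_j$ when $j$ is large.

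Cover $\Sigma_0$ by finitely many of the boxes $\cQ_{r/8}$. Outside these boxes and the collar, Lemma \ref{savin} shows that $w_j$ is smooth for large $j$. In each box, the singular set of $w_j$ is a graph of fold points which is $C^1$-close to $\Sigma_0$. So the whole singular set is a normal graph over $\Sigma_0$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

\begin{proof}
(i) On the annulus $\{R_1<|x|<R_2\}$, put $s=\log(|x|/\sqrt{R_1R_2})$. By \cite[Section 2]{LN}, $w$ is a constant multiple of $|x|e^{\xi(s)}$, where $\xi$ is even and is smooth for $s\neq0$. For $k=2$ and $s>0$,
\[
\xi'=-\Big\{1+e^{-2\xi}\big[1-e^{n(\xi-\xi(0))}\big]^{1/2}\Big\}^{1/2}.
\]
Hence $\xi=\xi(0)-|s|-c|s|^{3/2}+O(s^2)$ with $c>0$. So \eqref{growth} holds at every point of $\{s=0\}$, and Theorem \ref{A} applies. The second assertion follows from Theorem \ref{B}.

\medskip
(ii) Write the round metric on $\mathbb S^n$ as $ds^2+\cos^2\!s\,g_{\mathbb S^{m_1}}+\sin^2\!s\,g_{\mathbb S^{m_2}}$, and consider conformal factors $e^{2u(s)}$. Let $K(s)\in\R^{n-1}$ have $m_1$ entries equal to $-\tan s$ and $m_2$ entries equal to $\cot s$. With $\alpha=u'$, the equation is
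\begin{equation}\label{ode}
\big(u''-\tfrac12(\alpha^2+1)\big)\sigma_{k-1}(T)+\sigma_k(T)=e^{2ku},\qquad T=\tfrac12(\alpha^2-1)(1,\dots,1)+\alpha K(s),
\end{equation}
together with $T\in\Gamma_{k-1}^+$.

We first check nondegeneracy. For $\pm\alpha\geq0$, the vector $T$ lies in $\Gamma_{k-1}^+$ if and only if $\frac12(\alpha^2-1)>|\alpha|\,\vartheta^\pm(s)$, where
\[
\vartheta^\pm(s)=\inf\{c:c(1,\dots,1)\pm K(s)\in\Gamma_{k-1}^+\}.
\]
This holds exactly when $\alpha$ is outside an interval $[\alpha^-(s),\alpha^+(s)]$ containing $0$, whose endpoints are simple roots of the corresponding quadratics.

At an endpoint, $T$ takes two distinct values, so it has at least $k-1$ non-zero entries. Suppose that $\partial\sigma_{k-1}/\partial T_i=0$ there. Then both $\sigma_{k-2}$ and $\sigma_{k-1}$ vanish on the remaining entries. A real-rooted polynomial with two consecutive zero coefficients has all later coefficients zero. So at most $k-3$ of the remaining entries are non-zero, which is a contradiction. Hence the Newton tensor is positive definite, and $\alpha^\pm$ are simple roots of $\sigma_{k-1}(T)$. The jump is therefore nondegenerate.

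Now solve \eqref{ode} with $\alpha$ as the independent variable:
\[
\frac{ds}{d\alpha}=\frac{\sigma_{k-1}(T)}{e^{2ku}-\sigma_k(T)+\frac12(\alpha^2+1)\sigma_{k-1}(T)},\qquad\frac{du}{d\alpha}=\alpha\frac{ds}{d\alpha}.
\]
Start from $s=\pi/4$ and $u=u_0$ at $\alpha=\alpha^\pm(\pi/4)$, and let $|\alpha|$ increase. Fix a large $A$. If $u_0$ is large, both branches reach $|\alpha|=A$ with $s-\pi/4$ and $u-u_0$ of order $e^{-2ku_0}$. Then $T\in\Gamma_{k-1}^+$ after the initial point. Near that point,
\begin{equation}\label{odefold}
u=u_0+\alpha^\pm(s-\tfrac\pi4)+c^\pm|s-\tfrac\pi4|^{3/2}+O\big((s-\tfrac\pi4)^2\big),\qquad c^\pm>0.
\end{equation}

Continue with $|\alpha|\geq A$ and $|s-\pi/4|\leq\pi/8$, and put $Z=\alpha^2e^{-2u}$. Then, for some $c_1>0$,
\[
\frac{u''}{\alpha^2}=1-\frac n{2k}+c_1Z^{-k}+O\Big(\frac{1+Z^{-k}}A\Big),\qquad\frac{d\log Z}{du}=2\Big(\frac{u''}{\alpha^2}-1\Big).
\]
Since $Z$ starts small, it stays below the value $Z_1$ given by $c_1Z_1^{-k}=\frac n{2k}-\frac14$. So $u''\geq\alpha^2/2$, and $|\alpha|$ blows up within distance $2/A$ in $s$. As $Z\leq Z_1$, we also have $u\to+\infty$ there.

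The two branches define a function on a domain $\{s_-<s<s_+\}$ which tends to infinity at the boundary. It is a viscosity solution across $\{s=\pi/4\}$ by the argument in Lemma \ref{barrier}. Indeed, there are no test functions from above, and those from below have slope in $[\alpha^-,\alpha^+]$ and tangential part outside $\Gamma_{k-1}$.

Project stereographically from an exterior point. By uniqueness, we obtain the solution to \eqref{LN} on a bounded smooth domain. Nondegeneracy is conformally invariant, so \eqref{odefold} and Theorem \ref{A} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{D}}\label{s6}

\begin{proof}
We look for $v=v(x,y)$, where now $x=x_1$ and $y=x_n$, with $(v,v_x,v_y)$ close to $(-1,0,1)$ for small $y>0$.

\step1 We reduce the equation to two variables. The matrix $S[v]$ consists of the $2\times2$ block $\nabla^2v+\rho I$ and $n-2$ eigenvalues equal to $\rho$. Put $C_i=\binom{n-2}{k-i}$, $c_0=\frac{n-1}{k-1}$ and $\lambda=c_0\rho$. Expanding $\sigma_k$ turns the equation into
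\begin{equation}\label{MA}
\det(\nabla^2v+\lambda I)=f:=\frac{|v|^{-k}+(C_1^2/C_2-C_0)\rho^k}{C_2\,\rho^{k-2}}.
\end{equation}
Here $f>0$ because $C_1^2\geq C_0C_2$. The part of $S[v]$ tangent to $\{y=\text{const}\}$ satisfies
\begin{equation}\label{tang}
\sigma_{k-1}(S_T)=C_2\,\rho^{k-2}(v_{xx}+\lambda),
\end{equation}
and it lies in $\Gamma_{k-1}$ if and only if $v_{xx}+\lambda>0$. By \eqref{cone}, a solution of \eqref{MA} with $v_{yy}>0$ therefore solves \eqref{veq}.

By \eqref{leg}, the equation for $\Phi(x,p)=py-v$, where $p=v_y$, is
\begin{equation}\label{CK}
(1+\lambda\Phi_{pp})\Phi_{xx}=\lambda(1+\Phi_{xp}^2)+(\lambda^2-f)\Phi_{pp}.
\end{equation}
In \eqref{CK}, $\lambda$ and $f$ are evaluated at $v=p\Phi_p-\Phi$ and $\nabla v=(-\Phi_x,p)$.

\step2 We solve a Cauchy problem on a curve with a vertical tangent. Let $X(p)=(p-1)^{2m+1}$, and let $\alpha(x)=1+x^{1/(2m+1)}$ be its inverse. Define $v_0\in C^2$ by
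\begin{equation}\label{trace}
v_0''+\lambda(v_0,v_0',\alpha(x))=0,\qquad v_0(0)=-1,\quad v_0'(0)=0.
\end{equation}
In the variable $p$, this is an analytic system of ordinary differential equations. So $v_0\circ X$ and $v_0'\circ X$ are analytic.

Prescribe $\Phi=-v_0$ and $(\Phi_x,\Phi_p)=(-v_0',0)$ on the curve $\{x=X(p)\}$. By \eqref{trace}, the values $(\Phi_{xx},\Phi_{xp},\Phi_{pp})=(\lambda,0,0)$ are compatible with these data and with \eqref{CK}. The curve is non-characteristic at $(0,1)$. The Cauchy--Kovalevskaya theorem therefore gives an analytic solution near $(0,1)$ with these second derivatives on the curve. Thus
\[
\Phi_p=\zeta^2G,\qquad\zeta=X(p)-x,
\]
for an analytic function $G$.

On the line $x=0$ we have $\zeta=O((p-1)^3)$. Hence $\Phi_{xp}=O((p-1)^3)$, $\Phi_x=O((p-1)^4)$, $\Phi_{pp}=O((p-1)^5)$ and $v=-1+O((p-1)^6)$ there. So \eqref{CK} gives
\[
\Phi_{xx}(0,p)=\tfrac12c_0p^2+O((p-1)^5).
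\]
On the other hand, $\Phi_{xxp}(0,p)=2G(0,p)+O((p-1)^3)$. It follows that $G=G_p=c_0/2$ at $(0,1)$. As $X'\geq0$,
\[
\Phi_{pp}=\zeta\,(2X'G+\zeta G_p)>0\quad\text{where }\zeta>0,\text{ near }(0,1).
\]

\step3 We return to the original variables. For small $|x|$ and small $y\geq0$, the equation $\Phi_p(x,p)=y$ has a unique solution $p=p(x,y)\geq\alpha(x)$ near $1$. It is continuous, and it is analytic for $y>0$. The function $v=py-\Phi$ is therefore $C^1$ up to $y=0$, with trace $v_0$ and normal derivative $\alpha>0$. For $y>0$, it solves \eqref{MA} with $v_{yy}>0$. Extend $v$ evenly in $y$.

No $C^2$ function touches $v$ from above on $\{y=0\}$. If $\chi$ touches from below there, then $|\chi_y|\leq\alpha$, and its tangential Hessian is at most that of $v_0$. So $S[\chi]_T$ is bounded above by the tangential matrix corresponding to the slope $\alpha$. By \eqref{tang} and \eqref{trace}, that matrix is not in $\Gamma_{k-1}$. Thus $w=-v$ is a viscosity solution of \eqref{eq}, and $\{x_n=0\}$ is a hypersurface of singular points.

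Finally, on the line $x=0$ we have $y=G(0,p)(p-1)^{4m+2}$. Therefore $v_y(0,y)-v_y(0,0+)$ is comparable to $y^{1/(4m+2)}$ as $y\downarrow0$, which proves the theorem.
\end{proof}

\end{document}
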